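# On the Regular Solitons of the $N$-wave Equations with $\mathcal{PT}$-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multi-soliton solutions of the $\mathcal{PT}$-symmetric $N$-wave equations with complex $J$. For any number of eigenvalues we construct solutions which are regular and bounded in the whole $(x,t)$-plane. For the 3-wave system, related to $sl(3,\mathbb C)$, and the 4-wave system, related to $so(5,\mathbb C)$, they describe elastic collisions of exponentially localized solitons with prescribed velocities. For the 3-wave system we also derive constraints which regularity and boundedness impose on the eigenvalues, and the exact regularity threshold for a family of bound states of arbitrary order.

## 1 Introduction

The $N$-wave equations [1, 2]
$$i[J,Q_t]-i[I,Q_x]+[[I,Q],[J,Q]]=0\tag{1}$$
govern the resonant interaction of wave packets. Here $Q(x,t)$ is an off-diagonal $n\times n$ matrix, while $J=\operatorname{diag}(a_1,\dots,a_n)$ and $I$ are constant and diagonal. They express the compatibility of the linear problems
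$$i\psi_x+([J,Q]-\lambda J)\psi=0,\qquad i\psi_t+([I,Q]-\lambda I)\psi=0.\tag{2}$$

Ablowitz and Musslimani [3, 4] showed that Lax pairs admit nonlocal reductions, which relate the fields at reflected points. The resulting solitons often collapse [3, 5]. Global solutions of arbitrary order were obtained by Z.-X. Zhou [6] for the nonlocal derivative NLS and Davey–Stewartson I equations.

The $\mathcal{PT}$-symmetric reductions of (1) were studied by Gerdjikov, Grahovski and Ivanov [7]. For the 3-wave system with complex $J$ they found regular 1-soliton solutions and a special family of regular 2-soliton solutions. They suggested that regular multi-solitons may exist, and left the 4-wave case for later work. Darboux formulas for nonlocal $N$-wave systems were then given in [8], and inverse scattering for nonlocal 3-wave systems with real velocities was developed in [9, 10]. For complex $J$ we know of no regularity result beyond [7].

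Our aim is to construct regular solutions of every order for complex $J$. The main result, Theorem 3, gives explicit bounded solutions for every $n\ge3$ and every finite set of eigenvalues which is invariant under complex conjugation and disjoint from its negative. It yields 3-wave and 4-wave multi-solitons with arbitrary distinct velocities other than $\pm1$. By contrast, the regular 2-solitons of [7] with nonzero middle polarization turn out to be unbounded.

Proofs of regularity by a sum of residues are familiar for local Hermitian reductions [11, 12]. A nonlocal reduction supplies no positive form, so we build one from a particular pairing of components, in which $x$ and $t$ cancel.

Section 2 recalls the reductions and the dressing method. Section 3 derives necessary conditions for regularity and boundedness. The regular solutions are constructed in Section 4, and their interactions are described in Section 5.

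## 2 Preliminaries

### 2.1 Nonlocal reductions

Let $n\ge3$, let the $a_j$ be distinct, and put $\Theta=Jx+It=\operatorname{diag}(\theta_1,\dots,\theta_n)$. Adding a scalar to $\Theta$ does not change (1). We assume that $\theta_3=\bar\theta_1$ and that all other $\theta_l$ are real. The indices $l\ne1,3$ will be called *real*.

Let the nonzero entries of the matrix $s$ be $s_{13}=s_{31}=1$ and $s_{ll}=\epsilon_l=\pm1$ for real $l$. Then $s\Theta^\dagger s=\Theta$, and the $\mathcal{PT}$-reduction is
$$sQ^\dagger(-x,-t)s=Q(x,t).\tag{3}$$

**Example 1.** The 3-wave system of [7], case A, has $n=3$, $\epsilon_2=-1$ and $I=\bar J$. After subtracting $\theta_2$,
$$\Theta=\operatorname{diag}(w,0,\bar w),\qquad w=ax+\bar at=\xi+i\eta,\qquad \operatorname{Re}a\,\operatorname{Im}a\neq0,$$
where $a=a_1-a_2$. Equations (1) and (3) become
$$i\partial_{\bar w}Q_{12}=Q_{13}Q_{32},\quad i\partial_wQ_{32}=Q_{31}Q_{12},\quad i\partial_\xi Q_{13}=-Q_{12}Q_{23},\quad i\partial_\xi Q_{31}=-Q_{32}Q_{21},\tag{4}$$
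with $Q_{23}(w)=-\overline{Q_{12}(-w)}$, $Q_{21}(w)=-\overline{Q_{32}(-w)}$, $Q_{13}(w)=\overline{Q_{13}(-w)}$ and $Q_{31}(w)=\overline{Q_{31}(-w)}$. Case B of [7] is brought to this form by $(J,I,Q,t)\to(iJ,-iI,-iQ,-t)$.

### 2.2 Dressing method

We use the Zakharov–Shabat dressing [2, 13] in matrix form, cf. [14]. Choose eigenvalues $\lambda_1,\dots,\lambda_K$ with all $\lambda_p+\bar\lambda_k\ne0$, and nonzero constant rows $m_k^0$, the polarizations. Put
$$m_k=m_k^0e^{i\lambda_k\Theta},\qquad n_k=s\,m_k^\dagger(-x,-t)=e^{i\bar\lambda_k\Theta}s\,m_k^{0\dagger},\qquad F_{pk}=\frac{m_pn_k}{\lambda_p+\bar\lambda_k},\qquad\tau=\det F.$$
We assume $\tau\not\equiv0$. Where $\tau\ne0$, define
$$g(\lambda)=1+\sum_{k,p}\frac{n_k(F^{-1})_{kp}m_p}{\lambda-\lambda_p},\qquad G=\sum_{k,p}n_k(F^{-1})_{kp}m_p,\qquad Q=G-\operatorname{diag}G.\tag{5}$$
These expressions are unchanged when the individual vectors $m_p$, $n_k$ are rescaled. The factor $g$ is the only function of the form $1+\sum_p y_pm_p/(\lambda-\lambda_p)$, with columns $y_p$, such that $g(-\bar\lambda_k)n_k=0$ for all $k$.

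Let $\mathcal M$ have rows $m_p$, let $\mathcal N$ have columns $n_k$, and let $\Lambda=\operatorname{diag}(\lambda_k)$. Then
$$\Lambda F+F\bar\Lambda=\mathcal{MN},\qquad F_x=i\mathcal MJ\mathcal N.$$
Hence $\mathcal X=\mathcal NF^{-1}$ satisfies $\mathcal X_x=i[J,G]\mathcal X-iJ\mathcal X\Lambda$. For $g=1+\mathcal X(\lambda-\Lambda)^{-1}\mathcal M$ this gives
$$ig_x+[J,Q]g-\lambda[J,g]=0,\tag{6}$$
and likewise with $t,I$ in place of $x,J$. So $ge^{-i\lambda\Theta}$ solves (2), and $Q$ solves (1). The reduction (3) follows from $F^\dagger(-x,-t)=F(x,t)$.

The relation $\Lambda F+F\bar\Lambda=\mathcal{MN}$ also gives $g^{-1}=1-\mathcal N(\lambda+\bar\Lambda)^{-1}F^{-1}\mathcal M$ and
$$\det g=\prod_k\frac{\lambda+\bar\lambda_k}{\lambda-\lambda_k},\qquad g^{-1}(\lambda')g(\lambda)=1+(\lambda'-\lambda)\sum_{k,p}\frac{n_k(F^{-1})_{kp}m_p}{(\lambda'+\bar\lambda_k)(\lambda-\lambda_p)}.\tag{7}$$

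We call $Q$ *regular* if it is locally bounded on $\mathbb R^2$. The word *bounded* always refers to the whole plane. For $n=3$ we write $m_k^0=(A_k,B_k,C_k)$. The symbols $e_j$ denote basis rows or columns.

## 3 Singularities and the discrete spectrum

### 3.1 The normalized determinant

Let $F^\circ$ be the matrix $F$ built from the unit vectors $m_k/\|m_k\|$ and $n_k/\|n_k\|$, and let $\tau^\circ=\det F^\circ$. Suppose that
$$\inf_{\mathbb R^2}|\tau^\circ|>0.\tag{8}$$
Then $Q$ is real analytic and bounded, and it is a Lipschitz function of the unit vectors. Two further consequences will be needed.

*Localization.* If all the vectors lie on coordinate axes, then $F^\circ$ is block diagonal up to permutations, $G$ is diagonal, and $Q=0$. Therefore
$$\|Q(x,t)\|\le\mathrm{const}\cdot\varepsilon(x,t),\tag{9}$$
where $\varepsilon$ is the largest distance from one of the unit vectors to its nearest axis.

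*Stability.* A small change of the nonzero components of $m_k^0$ changes the unit vectors uniformly little, so it preserves (8). If $\lambda_k$ is real and components 1 and 3 of $m_k^0$ are nonzero, then all components may be varied. Indeed, in that case $|e^{i\lambda_k\theta_l}|=1\le\max(|e^{i\lambda_k\theta_1}|,|e^{i\lambda_k\theta_3}|)$ for real $l$.

We now prove the converse, for distinct $\lambda_k$. The double residue of (7) at $\lambda=\lambda_p$, $\lambda'=-\bar\lambda_k$ is a nonzero constant times $n_k(F^{-1})_{kp}m_p$. Since $\det g$ is fixed, a bound on $g$ on small circles around the points $\lambda_p$ and $-\bar\lambda_k$ gives a bound on $(F^\circ)^{-1}$.

Suppose $Q$ is bounded in a disc. Along any segment in the disc, starting at a point where $\tau\ne0$, the factor $g$ solves a linear equation with bounded coefficients. So $g$ stays bounded, and no first zero of $\tau$ can be reached. Thus $\tau$ has no zeros in the disc.

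Next suppose $Q$ is bounded on $\mathbb R^2$. The columns $P_j$ of the monic matrix polynomial $P=g\prod_k(\lambda-\lambda_k)$ satisfy
$$i\partial_xP_j+[J,Q]P_j=\lambda(J-a_j)P_j.\tag{10}$$
Put $\|P_j\|=\max_{|\lambda|=1}|P_j(\lambda)|\ge1$, and assume that $\prod_j\|P_j\|\to\infty$ along points $(x_r,t_r)$. By Gronwall's inequality, the functions
$$P_j(x_r+x,t_r)/\|P_j(x_r,t_r)\|,\qquad |x|\le1,$$
are uniformly bounded and Lipschitz. Along a subsequence they converge uniformly to nonzero polynomials $P_j^\infty$, and the translates of $Q$ converge weak-$*$ in $L^\infty$. The limits still satisfy (10).

Let $d$ be the highest power of $\lambda$ occurring in $P_j^\infty$. The terms of order $d+1$ in (10) show that its coefficient is $c_j(x)e_j$. The $j$-th component of the terms of order $d$ gives $c_j'=0$. Hence $c_j$ is a nonzero constant, and $\det(P_1^\infty,\dots,P_n^\infty)$ is a nonzero polynomial at $x=0$. But this determinant is the limit of the fixed polynomial $\det P$ divided by $\prod_j\|P_j\|$, which is zero. The contradiction shows that $P$ is bounded, and so is $(F^\circ)^{-1}$.

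**Lemma 1.** *Let the $\lambda_k$ be distinct. The solution (5) is regular if and only if $\tau$ has no real zeros, and every real zero is a singular point. It is bounded if and only if (8) holds.*

### 3.2 Constraints on the eigenvalues

In this subsection we consider the 3-wave system (4) with distinct $\lambda_k$. We compare dominant exponentials, as is customary for line solitons [15].

Let $Q$ be bounded. The logarithmic growth rates of the components of $m_k$ are
$$-\operatorname{Im}(\lambda_kw),\qquad0,\qquad-\operatorname{Im}(\lambda_k\bar w).$$
For $n_k$ one replaces $\lambda_k$ by $\bar\lambda_k$. The first and third rates agree only for $\eta=0$. Along any ray from the origin, apart from finitely many, each vector has one dominant component. By (8), the number of rows $m_p$ with a given dominant index equals the number of columns $n_p$ with that index. Otherwise $F^\circ$ would approach a block matrix with non-square blocks.

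Suppose $\lambda_k\notin\mathbb R$ and $A_kB_k\ne0$. Across the half-line
$$\operatorname{Im}(\lambda_kw)=0,\qquad\eta\operatorname{Re}\lambda_k<0,$$
the dominant index of $m_k$ switches between 1 and 2. So another vector must gain or lose the index 1 there. As $\eta\ne0$, it also switches between 1 and 2. It is therefore some $m_p$ with $p\ne k$ and $\lambda_p\in\mathbb R\lambda_k$, or some $n_p$ with $\lambda_p\in\mathbb R\bar\lambda_k$. In the second case $p\ne k$ as well, because $\lambda_k$ is neither real nor imaginary. The case $B_kC_k\ne0$ is the same, with the index 3.

**Proposition 1.** *If $Q$ is bounded, $\lambda_k\notin\mathbb R$, $B_k\ne0$ and $(A_k,C_k)\ne0$, then there is $p\ne k$ with $B_p\ne0$ and $\lambda_p\in\mathbb R\lambda_k\cup\mathbb R\bar\lambda_k$.*

**Remark 1.** The regular 2-solitons of [7] have $\lambda_2=-\lambda_1\notin\mathbb R$ and $B_2=0$. By Proposition 1 they are unbounded whenever $B_1\ne0$.

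We turn to regularity for generic polarizations, $A_kB_kC_k\ne0$, with all $\operatorname{Re}\lambda_k$ of one sign. The substitution $(\lambda_k,x,t)\to(-\lambda_k,-x,-t)$ lets us take this sign positive. With $\nu_{pk}=\lambda_p+\bar\lambda_k$ and the Cauchy matrix $\Gamma_{pk}=1/\nu_{pk}$,
$$F_{pk}=\Gamma_{pk}\left(A_p\bar C_ke^{i\nu_{pk}w}-B_p\bar B_k+C_p\bar A_ke^{i\nu_{pk}\bar w}\right).\tag{11}$$

Suppose the $\operatorname{Im}\lambda_k$ are not all equal. Then $\varphi=\max\arg\nu_{pk}$ lies in $(0,\pi/2)$. Put $w=e^{-i\varphi}z$, and let $\operatorname{Re}z\to+\infty$ with $\operatorname{Im}z$ bounded. Divide row $p$ of $F$ by $A_pe^{i\lambda_pw}$ and column $k$ by $\bar C_ke^{i\bar\lambda_kw}$. The third term in (11) then tends to zero, because $\eta\to-\infty$. So does the second, unless $\arg\nu_{pk}=\varphi$. The determinant becomes $\Delta(z)+o(1)$, where
$$\Delta(z)=\det\left(\Gamma_{pk}\bigl(1-\kappa_{pk}e^{-i|\nu_{pk}|z}\bigr)\right)$$
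and the constant $\kappa_{pk}$ is nonzero exactly when $\arg\nu_{pk}=\varphi$.

Such pairs $(p,k)$ are those in which $p$ maximizes $\operatorname{Im}(\lambda_pe^{-i\varphi})$ and $k$ maximizes $\operatorname{Im}(\bar\lambda_ke^{-i\varphi})$. For them,
$$|\nu_{pk}|=\operatorname{Re}(\lambda_pe^{-i\varphi})+\operatorname{Re}(\bar\lambda_ke^{-i\varphi}).$$
Since the eigenvalues are distinct, the least of these frequencies occurs only once. All minors of $\Gamma$ are nonzero. Hence both the constant term of $\Delta$ and its term of least positive frequency are present, and by Hadamard's factorization theorem $\Delta$ has a zero $z_0$.

By Dirichlet's approximation theorem there are real $T_r\to+\infty$ with $\Delta(z+T_r)\to\Delta(z)$ locally uniformly. For large $r$ the rescaled determinant therefore has positive winding number on a small circle around $z_0+T_r$. So $\tau$ vanishes inside each of these circles.

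If instead all $\operatorname{Im}\lambda_k$ equal $\beta$, then (11) does not depend on $\beta$. For $\beta\ne0$ the partner required by Proposition 1 does not exist. We have obtained the following.

**Theorem 1.** *Let the distinct eigenvalues have real parts of one sign, and let all $A_kB_kC_k\ne0$. Unless the eigenvalues lie on one horizontal line, the solution of (4) has infinitely many singular points. It can be bounded only if all eigenvalues are real.*

## 4 Regular multi-soliton solutions

### 4.1 The case of real eigenvalues

Consider (4) with real eigenvalues $0<\alpha_1<\dots<\alpha_K$ and $m_k^0=(1,B_k,1)$. Put $b_k=|B_k|$ and introduce the Pick matrix
$$\Pi_{pk}=\frac{2-(-1)^{p+k}b_pb_k}{\alpha_p+\alpha_k}.\tag{12}$$
Now $\Gamma$ is positive definite and defines a norm $\|y\|_\Gamma^2=y^\dagger\Gamma y$. Let $b=\operatorname{diag}(b_k)$, $\Sigma=\operatorname{diag}((-1)^k)$, and let $r=\|\Sigma b\|_\Gamma$ be the operator norm. Then $\Pi=2\Gamma-\Sigma b\,\Gamma\,\Sigma b$, so $\Pi>0$ means $r^2<2$.

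For a diagonal matrix $D$ with $|D_k|\le b_k$, the number $\|D\|_\Gamma^2$ is the spectral radius of $\Gamma^{-1}D^\dagger\Gamma D$. All minors of $\Gamma$ are positive, so $\Sigma\Gamma^{-1}\Sigma$ has positive entries. Hence $\Gamma^{-1}D^\dagger\Gamma D$ is dominated entrywise in modulus by $\Sigma\Gamma^{-1}\Sigma\,b\Gamma b$. The latter is similar to $\Gamma^{-1}\Sigma b\,\Gamma\,\Sigma b$. Monotonicity of the spectral radius gives
$$\|D\|_\Gamma\le r.\tag{13}$$

Let $Z$, $E$, $H$, $B$ be diagonal with entries $e^{-i\alpha_k\xi}$, $e^{\alpha_k\eta}$, $\cosh\alpha_k\eta$, $B_k$. By (11),
$$ZFZ=E\Gamma E+E^{-1}\Gamma E^{-1}-BZ\,\Gamma\,\bar BZ.\tag{14}$$
The parallelogram law gives $\|Ey\|_\Gamma^2+\|E^{-1}y\|_\Gamma^2\ge2\|Hy\|_\Gamma^2$. Applying (13) to $\bar B\bar ZH^{-1}$ and $\bar BZH^{-1}$, we find
$$\operatorname{Re}\,y^\dagger ZFZy\ge(2-r^2)\|Hy\|_\Gamma^2.$$
Both $\|m_k\|$ and $\|n_k\|$ are comparable to $\cosh\alpha_k\eta$. Thus $\Pi>0$ implies (8), and (9) gives $\|Q\|\le\mathrm{const}\,e^{-\alpha_1|\eta|}$.

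Conversely, suppose $\Pi$ is not positive definite, and take $B=\Sigma b$. On the line $\xi=0$ the matrix (14) is real symmetric. It equals $\Pi$ at $\eta=0$ and is positive definite for large $\eta$. So it is singular at some $\eta_0$.

If the $B_k$ are real with other signs and the $\alpha_k$ are rationally independent, Kronecker's theorem gives values of $\xi$ along which $BZ\to\Sigma b$. Then $\tau^\circ(\xi,\eta_0)\to0$. With Lemma 1 this proves:

**Theorem 2.** *For every $K$ the following are equivalent:*

1. *The matrix (12) is positive definite.*
2. *The solution with $B_k=(-1)^kb_k$ is regular.*
3. *The solution is bounded for all $B_k$ with $|B_k|=b_k$.*

*If the $\alpha_k$ are rationally independent, then for real $B_k$ of any signs the solution is bounded if and only if $\Pi>0$.*

Since $\Pi>0$ for small $b_k$, the stability of (8) gives a nonempty open set of polarizations with bounded solutions. So the restrictions on the eigenvalues in Theorem 1 are sharp.

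**Example 2.** For $K=1$ the criterion is $b_1^2<2$, the sufficient condition of [7]. For $K=2$ it is
$$b_1,b_2<\sqrt2,\qquad\frac{\sqrt2\,(b_1+b_2)}{2+b_1b_2}<\frac{\alpha_2-\alpha_1}{\alpha_2+\alpha_1}.$$

### 4.2 The case of complex conjugate eigenvalues

The solutions of Section 4.1 all travel along $x=t$. Other velocities need non-real eigenvalues, and Proposition 1 suggests taking these in pairs. We return to arbitrary $n\ge3$.

Choose finitely many distinct numbers $\mu_j$, a real index $l_j$ for each of them, and nonzero constants $A_j,C_j$. The spectral data are as follows.

- A non-real $\mu_j$ contributes a *pair*: the eigenvalue $\mu_j$ with polarization $A_je_1+e_{l_j}$, and the eigenvalue $\bar\mu_j$ with polarization $e_{l_j}+C_je_3$.
- A real $\mu_j$ contributes one eigenvalue, with polarization $A_je_1+C_je_3$.

We require that no two eigenvalues, equal or not, sum to zero. We also require $\mu_j\ne\bar\mu_k$ for pairs with $l_j=l_k$. Define
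$$W(\lambda)=\prod_j\frac{\lambda-\mu_j}{\lambda+\mu_j},\qquad W_l(\lambda)=\prod_{\text{pairs with }l_j=l}\frac{(\lambda-\mu_j)(\lambda-\bar\mu_j)}{(\lambda+\mu_j)(\lambda+\bar\mu_j)},$$
and note that $W_l>0$ on the real axis. We impose the conditions
$$\begin{aligned}\gamma_j&:=A_j\bar C_j\,\frac{W'(\mu_j)}{W_{l_j}'(\mu_j)}=i\operatorname{sgn}\operatorname{Im}\mu_j&&\text{for pairs},\\ \gamma_j&:=A_j\bar C_j\,W'(\mu_j),\qquad\operatorname{Re}\gamma_j>0&&\text{for real }\mu_j.\end{aligned}\tag{15}$$
They can always be met by the choice of $A_j\bar C_j$.

**Homogeneous coordinates.** For a pair write $\zeta_j=e^{i\mu_j(\theta_1-\theta_{l_j})}=u_j/v_j$, with $|u_j|^2+|v_j|^2=1$. Dropping $j$ and scalar factors, the vectors are
$$\begin{aligned}\text{eigenvalue }\mu:&\quad m=Au\,e_1+v\,e_l,&n&=\bar A\bar v\,e_3+\epsilon_l\bar u\,e_l,\\ \text{eigenvalue }\bar\mu:&\quad m=\bar u\,e_l+C\bar v\,e_3,&n&=\bar Cu\,e_1+\epsilon_lv\,e_l.\end{aligned}\tag{16}$$
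For real $\mu$ write $e^{i\mu(\theta_1-\theta_3)}=u/v$, with $u,v\ge0$ and $u^2+v^2=1$. Then
$$m=Au\,e_1+Cv\,e_3,\qquad n=\bar Cu\,e_1+\bar Av\,e_3.\tag{17}$$

We shall treat all $(u_j,v_j)$ as independent, allowing $u_jv_j=0$, and show that $F$ is invertible for all their values. They range over a compact set, so (8) will follow.

Let $yF=0$ for a row $y$, and put
$$f(\lambda)=(f_1,\dots,f_n)=\sum_p\frac{y_pm_p}{\lambda-\lambda_p}.$$
Then $f(-\bar\lambda_k)n_k=0$ for all $k$. By our assumptions, each pole of each component of $f$ comes from a single $m_p$. Write $f^\#(\lambda)=\overline{f(\bar\lambda)}$ and set
$$R=f_1f_3^\#W,\qquad S_l=f_lf_l^\#W_l.$$
These functions are $O(\lambda^{-2})$ at infinity and have only simple poles. The poles of $R$ are among the $\pm\mu_j$. Those of $S_l$ are among the $\pm\mu_j,\pm\bar\mu_j$ of the pairs with $l_j=l$.

**Residues for a pair.** Let $y,y'$ be the coefficients of the two rows in (16). At $\mu$, the residues of $f_1$, $f_3^\#$, $f_l$, $f_l^\#$ are $yAu$, $\bar y'\bar Cv$, $yv$, $\bar y'u$ respectively. Hence
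$$\operatorname{res}_\mu R=\gamma\operatorname{res}_\mu S_l.$$
The condition at $-\mu$, and the conjugate of the condition at $-\bar\mu$, read
$$\bar Cu\,f_1+\epsilon_lv\,f_l=0,\qquad\epsilon_lu\,f_l^\#+Av\,f_3^\#=0\qquad\text{at }\lambda=-\mu.\tag{18}$$
Since $(u,v)\ne0$, we get $A\bar Cf_1f_3^\#=f_lf_l^\#$ at $-\mu$. From $W(-\lambda)=1/W(\lambda)$ we have $\operatorname{res}_{-\mu}W=-1/W'(\mu)$, and similarly for $W_l$. Therefore
$$\operatorname{res}_{-\mu}R=\gamma^{-1}\operatorname{res}_{-\mu}S_l.$$
By (15), both relations take the form
$$\operatorname{res}_zR=i\operatorname{sgn}(\operatorname{Im}z)\operatorname{res}_zS_l,\qquad z=\pm\mu.$$

Now close the real axis in the upper and in the lower half-plane, and average the results. Using $S_l^\#=S_l$, we obtain
$$\int_{\mathbb R}S_l\,d\lambda=\pi i\sum_{\text{all poles }z}\operatorname{sgn}(\operatorname{Im}z)\operatorname{res}_zS_l=2\pi\operatorname{Re}\sum_{\text{pairs with }l_j=l}\left(\operatorname{res}_{\mu_j}R+\operatorname{res}_{-\mu_j}R\right).$$

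**Residues for real $\mu$.** By (17), $\operatorname{res}_\mu R=\gamma uv|y|^2$. The condition at $-\mu$ gives $\bar Cf_1=\rho v$ and $\bar Af_3=-\rho u$ there, for some $\rho\in\mathbb C$. Hence $\operatorname{res}_{-\mu}R=\gamma^{-1}uv|\rho|^2$.

**The sum of the residues.** The residues of $R$ add up to zero. Taking real parts,
$$0=\frac1{2\pi}\sum_l\int_{\mathbb R}|f_l|^2W_l\,d\lambda+\sum_{\text{real }\mu_j}u_jv_j\left(|y_j|^2\operatorname{Re}\gamma_j+|\rho_j|^2\operatorname{Re}\gamma_j^{-1}\right).\tag{19}$$
Every term is nonnegative, so every term vanishes. Thus $f_l\equiv0$ for all real $l$. This means $y_jv_j=y_j'u_j=0$ for the pairs. For the real $\mu_j$ we have $u_jv_jy_j=0$.

If $f_1$ has a pole at $\mu_j$, then $y_ju_j\ne0$, so $v_j=0$. The condition at $-\mu_j$ then reads $f_1(-\mu_j)=0$. So $f_1$ has at least as many finite zeros as poles and also vanishes at infinity. This forces $f_1\equiv0$.

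In the same way, a pole of $f_3$ at $\bar\mu_j$ implies $u_j=0$ and $f_3(-\bar\mu_j)=0$. Hence $f_3\equiv0$. So $f\equiv0$ and $y=0$, which proves (8). Combining it with (9) and the stability of (8), we arrive at the main result.

**Theorem 3.** *Under the conditions (15), formula (5) gives a real analytic and bounded solution of (1), (3), and*
$$\|Q(x,t)\|\le\mathrm{const}\sum_j\exp\left(-\left|\operatorname{Im}\bigl(\mu_j(\theta_1-\theta_{l_j})\bigr)\right|\right).\tag{20}$$
*This remains true after sufficiently small changes of the $A_j$ and $C_j$, and of all components of the polarizations at real eigenvalues. In particular, such solutions exist for every finite set of eigenvalues which is invariant under complex conjugation and disjoint from its negative.*

## 5 Solitons and their interactions

### 5.1 3-wave solitons

For (4) we have $\zeta_j=e^{i\mu_jw}$. By (20), the solution is concentrated near the lines $\operatorname{Im}(\mu_jw)=0$, that is,
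$$x=V_jt,\qquad V_j=-\frac{\operatorname{Im}(\mu_j\bar a)}{\operatorname{Im}(\mu_ja)}.\tag{21}$$
As $\arg\mu_j$ varies modulo $\pi$, the velocity $V_j$ takes each value in $\mathbb R\cup\{\infty\}$ once. Real $\mu_j$ give $V_j=1$, and the excluded imaginary $\mu_j$ give $V_j=-1$. The modulus $|\mu_j|$ sets the width.

**Example 3.** Take one pair, with $\mu=\alpha+i\beta$, $c=A\bar C$ and $2\mu w=X+iY$. Then
$$F_{11}=F_{22}=-\frac1{2\alpha},\qquad F_{12}=\frac{ce^{iX-Y}-1}{2\mu},\qquad F_{21}=\frac{\bar ce^{iX+Y}-1}{2\bar\mu},$$
$$4|\mu|^2e^{-iX}\tau=\left(ce^{-Y}+\bar ce^Y\right)-\left(|c|^2e^{iX}-\frac{\beta^2}{\alpha^2}e^{-iX}\right).$$
The first bracket traces a branch of a hyperbola, possibly degenerate, with vertex $2\operatorname{Re}c$. The second traces an ellipse. They are disjoint, and the solution is regular, exactly when
$$\left||c|^2-\beta^2/\alpha^2\right|<2|\operatorname{Re}c|.$$
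Condition (15) selects $c=-|\beta|/\alpha$, for which
$$Q_{13}=\frac{|C|^2|\mu|^2}{|\beta|\,(\cosh Y-ic\sin X)}.$$
This is a moving soliton of breather type. As $Q_{13}$ depends on $\xi$, equation (4) shows that $Q_{12}Q_{23}\not\equiv0$.

Now take a solution satisfying (15). Consider a pair $\mu_j$ whose velocity is finite and differs from all the others. Let $t\to\pm\infty$ with $x-V_jt$ bounded. For each $k\ne j$, one of $u_k,v_k$ tends to zero exponentially as $t\to+\infty$, and the other does so as $t\to-\infty$. Since $Q$ is Lipschitz in these variables, we may set them equal to zero with an exponentially small error.

The vectors belonging to $\mu_k$ then lie on coordinate axes, and their own dressing factor is diagonal. With $h_k=(\lambda+\mu_k)/(\lambda-\mu_k)$, it is given by:

| | $u_k=0$ | $v_k=0$ |
|---|---|---|
| pair | $\operatorname{diag}(1,h_k,h_k^\#)$ | $\operatorname{diag}(h_k,h_k^\#,1)$ |
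| real $\mu_k$ | $\operatorname{diag}(1,1,h_k)$ | $\operatorname{diag}(h_k,1,1)$ |

Let $D$ be the product of these factors over $k\ne j$. Let $\tilde g$ be the dressing factor of the $j$-th pair alone, with the vectors $m_pD^{-1}(\lambda_p)$ and $D(-\bar\lambda_p)n_p$. It exists, because a nonzero solution $\tilde f$ of its homogeneous problem would give a nonzero solution $\tilde fD$ of the full one. By the uniqueness in Section 2.2, $g=\tilde gD$. So $g$ and $\tilde g$ give the same $Q$.

Put
$$d_1=(D_2/D_1)(\mu_j),\qquad d_3=(D_2/D_3)^\#(\mu_j),\qquad\delta^2=d_1d_3.$$
Since $D(-\lambda)=D^{-1}(\lambda)$, the new vectors are again of the form (16), with
$$(A_j,\bar C_j,\zeta_j)\ \to\ (\delta A_j,\ \delta\bar C_j,\ d_1\zeta_j/\delta).\tag{22}$$
By the table, each $k$ contributes to $d_1d_3$ the factor $h_k^\#(\mu_j)$ for a pair, or $1/h_k(\mu_j)$ for real $\mu_k$. This holds in both columns, so $\delta$ can be taken the same at both ends. These are also exactly the factors contributed by $k$ to $\gamma_j$, so the limiting data satisfy (15) for a single pair. Finally, the contributions to $d_1$ in the two columns have the ratio $(h_k^2/h_k^\#)(\mu_j)$.

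Multiplying $\zeta_j$ by a constant amounts to a translation of $w$. Let $\sigma_{jk}=1$ if $u_k\to0$ as $t\to+\infty$ along the $j$-th line, and $\sigma_{jk}=-1$ otherwise. We have proved:

**Theorem 4.** *The 3-wave system (4) has bounded, exponentially localized multi-soliton solutions with any finite set of distinct velocities $V_j\ne\pm1$. The widths are arbitrary, subject only to $\mu_j\ne\bar\mu_k$. Along the $j$-th line, as $t\to\pm\infty$, the solution approaches translates $Q^\pm$ of one and the same soliton of Example 3. They are related by*
$$Q^+(w)=Q^-(w+w_j),\qquad e^{i\mu_jw_j}=\prod_{k\ne j}\left(\frac{h_k^2(\mu_j)}{h_k^\#(\mu_j)}\right)^{\sigma_{jk}}.$$

### 5.2 4-wave solitons

Consider the system of [7, Example 5]. It is equation (1) on $so(5,\mathbb C)$ with
$$\Theta=\operatorname{diag}(w,\bar w,0,-\bar w,-w),\qquad\mathcal CQ^\dagger(-x,-t)\,\mathcal C=Q(x,t),\tag{23}$$
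where $w=ax+\bar at$ as before and $\mathcal C=E_{12}+E_{21}+E_{33}-E_{45}-E_{54}$ in terms of matrix units.

We use the isomorphism of $so(5,\mathbb C)$ with
$$sp(4,\mathbb C)=\{X:X\Omega+\Omega X^T=0\},\qquad\Omega=E_{13}-E_{31}+E_{24}-E_{42}.$$
Under it $\Theta=\operatorname{diag}(i\eta,-\xi,-i\eta,\xi)$. This is the setting of Section 2.1 with $n=4$. We take $\epsilon_2=-1$ and $\epsilon_4=1$, so that $s\Omega s=-\Omega$.

Choose numbers $\mu_j$ such that all $\pm\mu_j,\pm\bar\mu_j$ are distinct, and constants with $A_j\bar C_j=i\operatorname{sgn}\operatorname{Im}\mu_j$. To each $j$ attach two pairs $(\mu,l,A,C)$:
$$(\mu_j,\,2,\,A_j,\,C_j),\qquad(\bar\mu_j,\,4,\,1/C_j,\,-1/A_j).\tag{24}$$
Here $W=W_2=W_4$, so (15) holds for both pairs. Their variables are $\zeta_j=e^{i\mu_jw}$ and $\bar\zeta_j$. By Theorem 3, $Q$ is bounded and exponentially localized near the lines (21).

We must check that $Q$ lies in $sp(4,\mathbb C)$. The polarizations at $\mu_j$ are $A_je_1+e_2$ and $e_4-A_j^{-1}e_3$. Those at $\bar\mu_j$ are $e_2+C_je_3$ and $C_j^{-1}e_1+e_4$. In each case they span a Lagrangian plane. Since $e^{i\lambda\Theta}$ is symplectic and $s\Omega s=-\Omega$, the same is true of the corresponding $m$'s and $n$'s at every $(x,t)$.

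It follows that $g\Omega g^T$ has at most simple poles at $\mu_j$ and $\bar\mu_j$. It vanishes at $-\mu_j$ and $-\bar\mu_j$, where the rows of $g$ annihilate a Lagrangian plane. By Liouville's theorem,
$$Wg\Omega g^T=\Omega.$$
The term of order $1/\lambda$ shows that $G$ differs from an element of $sp(4,\mathbb C)$ by a scalar. Hence $Q\in sp(4,\mathbb C)$.

Next we match the reductions. The maps $\sigma(X)=-sX^\dagger s$ and $\sigma'(X)=-\mathcal CX^\dagger\mathcal C$ are antilinear involutive automorphisms of the same algebra, and both send $\Theta$ to $-\Theta$. So they agree on the Cartan subalgebra, and $\sigma'=\mathrm{Ad}_q\,\sigma$ for some $q$ in the adjoint torus. Let $q_1,q_2$ be the values of $q$ on the roots $w,\bar w$. As $\sigma$ sends the root $\bar w$ to $-w$, the relation $\sigma'^2=1$ gives $q_2=\bar q_1$. The torus element $\tilde q$ with values $(q_1,1)$ then satisfies
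$$\sigma'=\mathrm{Ad}_{\tilde q}\,\sigma\,\mathrm{Ad}_{\tilde q}^{-1},$$
as one checks on the root vectors of $w$ and $\bar w$. Thus $\mathrm{Ad}_{\tilde q}Q$ solves (1) and satisfies (23).

The collisions are treated as in Section 5.1. The two pairs (24) with label $k$ give the diagonal factors
$$\operatorname{diag}(1,h_k,h_kh_k^\#,h_k^\#)\quad\text{for }\zeta_k=0,\qquad\operatorname{diag}(h_kh_k^\#,h_k^\#,1,h_k)\quad\text{for }\zeta_k=\infty.$$
Apply (22) to both pairs with label $j$, using $D_4$ in place of $D_2$ and $\bar\mu_j$ in place of $\mu_j$ for the second one. In each case $d_1d_3=1$, and the only effect is $\zeta_j\to h_k(\mu_j)^{\pm1}\zeta_j$.

The limiting solution, built from a single label $j$, is periodic along its line. It is also nonzero. Indeed, if $Q\equiv0$, then expanding (6) in $1/\lambda$ shows that $g$ is diagonal. The conditions at $-\mu_j$ then give $g(-\mu_j)=0$, whereas $\det g$ has only a double zero there by (7).

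**Theorem 5.** *The $\mathcal{PT}$-symmetric 4-wave system (1), (23) has real analytic, bounded, exponentially localized multi-soliton solutions of every order, given by the data (24). Any distinct velocities $V_j\ne\pm1$ can be prescribed. The collisions are elastic, and the $j$-th soliton is translated by $w_j$, where*
$$e^{i\mu_jw_j}=\prod_{k\ne j}h_k(\mu_j)^{2\sigma_{jk}}.$$

## 6 Conclusions

The $\mathcal{PT}$-symmetric $N$-wave equations with one conjugate pair of complex entries in $J$ have bounded solutions with any number of eigenvalues. This confirms the expectation expressed in [7] for the 3-wave system and extends it to $sl(n,\mathbb C)$ and $so(5,\mathbb C)$. In the 3-wave and 4-wave cases the solutions describe elastic collisions of solitons with prescribed velocities.

For the 3-wave system with generic polarizations and eigenvalues whose real parts have one sign, bounded solutions exist exactly when the spectrum is real. For the bound states with $A_k=C_k$, the matrix (12) gives the exact threshold.

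The conditions (15) are sufficient but not necessary, and we have not described all regular polarizations. It also remains open which other spectra allowed by Proposition 1 carry bounded solutions.
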